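\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Cp}{C_{\bp}}
\newcommand{\tC}{\widetilde C_{\bp}}
\newcommand{\oC}{\overline C_{\bp}}

\title{A Short Proof of Cutoff for the Asymmetric Riffle Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sellke \cite{Sel22} proved that riffle shuffles with biased cuts have cutoff in total variation, at the time conjectured by Lalley \cite{Lal00}. We give a short, self-contained proof of this theorem for any number of piles and any bias. The upper bound is a second moment computation with no truncation, and the lower bound is Chebyshev's inequality for a weighted count of ascents. Both read off the cutoff time from the same sum of squares. The proof also shows that the $L^2$ distance has cutoff at the same time, and that the window is $O(\log\log N)$ for a deck of $N$ cards.
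\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Fix $k\geq2$ and a probability vector $\bp=(p_0,\dots,p_{k-1})$ with positive entries. A \emph{$\bp$-shuffle} cuts a deck of $N$ cards into $k$ consecutive piles with multinomial $(N,\bp)$ sizes. It then merges the piles, choosing uniformly among the interleavings that keep each pile in order.

The vector $\bp=(\frac12,\frac12)$ gives the Gilbert--Shannon--Reeds shuffle, for which Bayer and Diaconis \cite{BD92} proved cutoff at $\frac32\log_2N$ steps. Their proof rests on an exact formula in terms of rising sequences, which is special to uniform $\bp$.

Biased cuts go back to Diaconis, Fill and Pitman \cite{DFP92}. Fulman \cite{Ful98} developed their combinatorics, and Assaf, Diaconis and Soundararajan \cite{ADS12} found the mixing time in separation and $L^\infty$. For total variation, Lalley \cite{Lal00} discovered that certain predictable parts of the deck, the \emph{cold spots}, are slow to mix. He used them to prove a lower bound for nearly even cuts, and conjectured the mixing time. Sellke \cite{Sel22} proved the conjecture for every $\bp$. Sellke, Shi and Wang \cite{SSW25} later extended his method to general pile size distributions, which we do not treat. Our aim is a much shorter proof of the theorem of \cite{Sel22}.

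\subsection{Main Result}

Let $p_{\max}$ and $p_{\min}$ be the largest and smallest entries of $\bp$. Define $\rho\in(0,1)$ and $\theta>2$ by
\[
\rho=\sum_{i=0}^{k-1}p_i^2,\qquad\quad \sum_{i=0}^{k-1}p_i^{\theta}=\rho^2,
\]
and set
\[
\Cp=\frac{3+\theta}{4\log(1/\rho)},\qquad \tC=\frac1{\log(1/p_{\max})},\qquad \oC=\max(\Cp,\tC).
\]
(In \cite{Sel22}, $\theta$ and $\log(1/\rho)$ are called $\theta_{\bp}$ and $\psi_{\bp}(2)$.) Let $d_N(K)$ be the total variation distance between the law $P_K$ of the deck after $K$ independent $\bp$-shuffles and the uniform law on $\Sym_N$.

\begin{theorem}[Sellke \cite{Sel22}]\label{thm:main}
For every $\bp$ and every $\varepsilon\in(0,1)$,
\[
\lim_{N\to\infty}d_N\big(\lfloor(1-\varepsilon)\oC\log N\rfloor\big)=1,\qquad
\lim_{N\to\infty}d_N\big(\lfloor(1+\varepsilon)\oC\log N\rfloor\big)=0.
\]
\end{theorem}

The argument gives a sharper statement, which we have not seen in the literature. Write
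\[
\chi^2_N(K)=N!\sum_{\sigma\in\Sym_N}P_K(\sigma)^2-1
\]
for the squared $L^2$ distance. Cauchy--Schwarz gives $4d_N(K)^2\leq\chi_N^2(K)$, so the next result contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:window}
Let $w_N=1$ if $\Cp>\tC$, and $w_N=\log\log N$ otherwise. For any sequence $K=K_N$ of non-negative integers, as $N\to\infty$,
\begin{align}
(K-\oC\log N)/w_N\to-\infty\quad&\Longrightarrow\quad d_N(K)\to1,\label{eq:LB}\\
(K-\oC\log N)/w_N\to+\infty\quad&\Longrightarrow\quad \chi^2_N(K)\to0.\label{eq:UB}
\end{align}
\end{theorem}

Several ideas below are borrowed. The shuffle graph, the long run obstruction and the test by ascents in cold spots are Lalley's \cite{Lal00}. From \cite{Sel22} we take the second moment over two independent shuffle graphs (see also \cite{MP12}), the partition into blocks at the scale of their fluctuations, and the way edges are counted in the lower bound. The simplification comes from three changes.
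\begin{enumerate}
\item A supermodularity inequality bounds $\chi^2_N$ directly (Lemma~\ref{lem:chi}). This removes the truncation to sparse, regular graphs used in \cite{Sel22,SSW25}.
\item We write the probability of a set of edges as an integral over order statistics, and cut the integral at its longest gap (Lemma~\ref{lem:chain}). This replaces the forward and backward exploration processes and their conditional estimates.
\item We sum over blocks by recognizing the summands as stopping probabilities (Lemma~\ref{lem:squares}). This replaces the digit profiles and entropy calculations in both bounds. The device is standard in the study of self-similar measures; see e.g.\ \cite{CM92}.
\end{enumerate}
Apart from textbook facts, the only result we quote without proof is the Dvoretzky--Kiefer--Wolfowitz inequality \eqref{eq:DKW}.

\section{Preliminaries}

All strings have digits in $\{0,\dots,k-1\}$. We write $|x|$ for the length of $x$, and $x\succeq y$ if $y$ is a prefix of $x$. Each string has a half-open interval $J_x$, its \emph{cell}. The empty string has cell $[0,N)$, and $J_x$ is divided from left to right into $J_{x0},\dots,J_{x(k-1)}$, with lengths $|J_{xi}|=p_i|J_x|$. Strings of length $K$ are called \emph{leaves}. Their cells partition $[0,N)$ in lexicographic order.

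Let $a_1<\dots<a_N$ be the order statistics of $N$ independent uniform points in $[0,N)$. The \emph{shuffle graph} is
\[
G=\{i\in[N-1]:\ a_i\text{ and }a_{i+1}\text{ lie in the same leaf cell}\}.
\]
We view any $A\subseteq[N-1]$ as a graph on $[N]=\{1,\dots,N\}$, in which the element $i$ is the edge from $i$ to $i+1$. Its components are intervals. For $\pi\in\Sym_N$, let $\pi^A$ be the result of sorting the values of $\pi$ increasingly on each component.

\begin{proposition}[{\cite[Lemma 3]{Lal00}}]\label{prop:graph}
If $\pi$ is uniform on $\Sym_N$ and independent of $(a_1,\dots,a_N)$, then $(\pi^G)^{-1}$ has law $P_K$.
\end{proposition}

\begin{proof}
After one shuffle, label each position by the pile that its card came from. A label sequence with $n_i$ digits equal to $i$ has probability $\prod_ip_i^{n_i}$. So an inverse shuffle gives the cards independent digits with law $\bp$ and sorts them by digit, keeping ties in order. After $K$ inverse shuffles of the ordered deck, the cards are sorted lexicographically by their strings of $K$ digits (latest digit first), with ties in their original order.

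Generate the string of card $c$ as the leaf whose cell contains an independent uniform point $U_c\in[0,N)$. Let $\pi(i)$ be the card with the $i$-th smallest point. Then $\pi$ is uniform and independent of the order statistics, and the final deck is $\pi^G$.
\end{proof}

Inversion changes neither $d_N$ nor $\chi_N^2$, so from now on we compare $\pi^G$ with $\pi$.

\subsection{Intuition for the Two Constants}

This paragraph is motivation only. Given $a_i$, the point $a_{i+R}$ is uncertain on the scale $\sqrt R$. So along a stretch of $R$ cards, the chance of an edge is the local rate of ties averaged over a window of length $\sqrt R$. One expects mixing when the squares of these chances have a small sum on every stretch. A cell of length $R$ uses up at most about $\tC\log(N/R)$ digits, and Lemma~\ref{lem:squares} shows that $\Cp\log R$ further digits make the sum small. Thus we need
\[
K\geq\tC\log(N/R)+\Cp\log R\qquad\text{for all }1\leq R\leq N.
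\]
The endpoints $R=1$ and $R=N$ give the two constants.

\subsection{Notation and a Sum of Squares}\label{subsec:notation}

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\bp$. Except where stated in Section~\ref{sec:LB}, we assume that
\begin{equation}\label{eq:standing}
K\geq\tC\log N,\qquad\text{i.e. every leaf cell has length at most }1.
\end{equation}
Let $h(u)\leq1$ be the length of the leaf cell containing $u$, with $h=0$ outside $[0,N)$. For $|x|\leq K$ put
\begin{equation}\label{eq:H}
H_x=\int_{J_x}h=\sum_{\text{leaves }s\succeq x}|J_s|^2=|J_x|^2\rho^{K-|x|}.
\end{equation}

For real $r\in[1,N]$, let $\cL_r$ be the set of strings whose cell has length at most $r$, and which have no proper prefix with this property. Their cells partition $[0,N)$, and this partition refines that of $\cL_R$ when $r\leq R\leq N$. Each $x\in\cL_r$ has $|x|\leq K$ by \eqref{eq:standing}. Moreover
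\begin{equation}\label{eq:cells}
p_{\min}r<|J_x|\leq r,\qquad |x|\leq\tC\log(N/r)+1,
\end{equation}
because the parent of a non-empty $x\in\cL_r$ has a cell of length in $(r,Np_{\max}^{|x|-1}]$. In particular, an interval of length $O(r)$ meets $O(1)$ cells of $\cL_r$.

\begin{lemma}\label{lem:squares}
For $1\leq r\leq R\leq N$ and $y\in\cL_R$,
\[
\frac1r\sum_{x\in\cL_r,\ x\succeq y}H_x^2\ \asymp\ \Big(\frac{r^2}{R}\Big)^{(3-\theta)/2}\rho^{2(K-|y|-\Cp\log R)}.
\]
\end{lemma}

\begin{proof}
By the definition of $\theta$, the numbers $p_i^\theta/\rho^2$ form a probability vector. Starting from $y$, append independent digits with this law until the string lies in $\cL_r$. We stop at a given $x\succeq y$ in $\cL_r$ with probability
\[
q_x=(|J_x|/|J_y|)^\theta\rho^{-2(|x|-|y|)}.
\]
By \eqref{eq:H} and \eqref{eq:cells},
\[
H_x^2=q_x\,|J_x|^{4-\theta}|J_y|^\theta\rho^{2(K-|y|)}\asymp q_x\,r^{4-\theta}R^\theta\rho^{2(K-|y|)}.
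\]
Now use $\sum_xq_x=1$ and $R^{(3+\theta)/2}=\rho^{-2\Cp\log R}$.
\end{proof}

\section{Proof of the Mixing Time Upper Bound}\label{sec:UB}

\subsection{Reduction to a Single Integral}

For $A\subseteq[N-1]$, let $W(A)$ be the product of the factorials of its component sizes.

\begin{lemma}\label{lem:chi}
$\displaystyle\chi_N^2(K)\leq\sum_{A\neq\emptyset}W(A)\,\P[A\subseteq G]^2$.
\end{lemma}

To estimate this sum, define for integers $d\geq0$
\[
g_d(u)=\frac{e^{-u}u^d}{d!}\,1_{u\geq0},\qquad \Gamma(u,u')=\sum_{d\geq0}g_d(u)g_d(u').
\]
The maximum of $g_d$ is at $u=d$, so Stirling's bound $d!\geq\sqrt{2\pi d}\,(d/e)^d$ gives
\begin{equation}\label{eq:gmax}
g_d(u)\leq(d+1)^{-1/2}.
\end{equation}
Let $h^*(u)=h(N-u)$, and set
\begin{equation}\label{eq:kappa}
\kappa=\max_{f\in\{h,h^*\}}\ \sup_{a,a'\geq0}\ \iint f(a+u)f(a'+u')\,\Gamma(u,u')\,du\,du'.
\end{equation}

\begin{lemma}\label{lem:chain}
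$\displaystyle\sum_{A\neq\emptyset}W(A)\,\P[A\subseteq G]^2\leq e^2\sum_{m\geq1}(m+1)(13\kappa)^m$.
\end{lemma}

\begin{proposition}\label{prop:kappa}
Let $t=K-\oC\log N\geq0$. Then $\kappa\lesssim\rho^{2t}\log N$. If $\Cp>\tC$, then $\kappa\lesssim\rho^{2t}$.
\end{proposition}

\begin{proof}[Proof of \eqref{eq:UB}]
For large $N$ we have $t\geq0$, so \eqref{eq:standing} holds. Proposition~\ref{prop:kappa} gives $\kappa\to0$, and then Lemmas~\ref{lem:chi} and~\ref{lem:chain} give $\chi_N^2(K)=O(\kappa)\to0$.
\end{proof}

We prove the two lemmas next, and Proposition~\ref{prop:kappa} in Section~\ref{sec:kappa}.

\subsection{Proof of Lemmas~\ref{lem:chi} and~\ref{lem:chain}}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
Let $(G,\sigma)$ and $(G',\sigma')$ be independent copies of $(G,\pi^G)$. Given $G$, the permutation $\sigma$ is uniform among the $N!/W(G)$ permutations that increase along every edge of $G$. Exactly $N!/W(G\cup G')$ permutations do so for both graphs. Hence
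\[
1+\chi_N^2(K)=N!\,\P[\sigma=\sigma']=\E\left[\frac{W(G)W(G')}{W(G\cup G')}\right].
\]
Write $W(A)=\prod_{i\in[N]}\nu_A(i)$, where $\nu_A(i)=j$ if $i$ is the $j$-th vertex of its component in $A$. Since $\nu_{G\cap G'}=\min(\nu_G,\nu_{G'})$ and $\nu_{G\cup G'}\geq\max(\nu_G,\nu_{G'})$, we have
\[
W(G)W(G')\leq W(G\cap G')\,W(G\cup G').
\]
As $W(\emptyset)=1$, it follows that
\[
\chi_N^2(K)\leq\E[W(G\cap G')]-1\leq\sum_{A\neq\emptyset}W(A)\,\P[G\cap G'=A]\leq\sum_{A\neq\emptyset}W(A)\,\P[A\subseteq G]^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Fix $A\neq\emptyset$. Let $v_1,\dots,v_m\geq2$ be the sizes of its non-trivial components, from left to right. Let $d_0,\dots,d_m\geq0$ be the numbers of isolated vertices before, between and after them.

\medskip\noindent\emph{Step 1: an integral bound.}
The vector $(a_1,\dots,a_N)$ has constant density $N!/N^N$ on its simplex. Let $u_j$ be the coordinate at the first vertex of the $j$-th non-trivial component, and put $u_0=0$, $u_{m+1}=N$. We fix these values and bound the volume available to the other coordinates on the event $A\subseteq G$.

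The other $v_j-1$ coordinates of the $j$-th component are increasing and lie in the leaf cell of $u_j$. They contribute at most $h(u_j)^{v_j-1}/(v_j-1)!\leq h(u_j)/(v_j-1)!$. The $d_j$ coordinates in the $j$-th gap are increasing and lie between $u_j$ and $u_{j+1}$. They contribute at most
\[
\frac{(u_{j+1}-u_j)^{d_j}}{d_j!}=e^{u_{j+1}-u_j}g_{d_j}(u_{j+1}-u_j).
\]
The exponentials multiply to $e^N$, and $N!\,e^N/N^N\leq e\sqrt N$. Therefore
\begin{equation}\label{eq:integral}
\P[A\subseteq G]\leq e\sqrt N\int\prod_{j=1}^m\frac{h(u_j)}{(v_j-1)!}\ \prod_{j=0}^mg_{d_j}(u_{j+1}-u_j)\ du_1\cdots du_m.
\end{equation}

\medskip\noindent\emph{Step 2: the longest gap cancels $\sqrt N$.}
Let $\ell$ be the first index maximizing $d_\ell$, and let $V=v_1\cdots v_m$. Since each $v_j\geq2$, both $m+1$ and $\sum_jv_j$ are at most $V$. Thus
\[
N=\sum_jd_j+\sum_jv_j\leq V(d_\ell+1),
\]
and \eqref{eq:gmax} gives $\sqrt N\,g_{d_\ell}\leq\sqrt V$. Once this factor is removed, the integral \eqref{eq:integral} splits into a chain starting at $0$ and a chain starting at $N$. To write this out, define
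\[
\Phi_f(c_1,\dots,c_n)=\int\prod_{j=1}^nf(z_j)\,g_{c_j}(z_j-z_{j-1})\,dz_1\cdots dz_n,\qquad z_0=0,
\]
with $\Phi_f=1$ when $n=0$. Reflecting the second chain by $u\mapsto N-u$, and using $W(A)=\prod_jv_j!$, we get
\begin{equation}\label{eq:split}
W(A)\,\P[A\subseteq G]^2\leq e^2\,\Phi_h(d_0,\dots,d_{\ell-1})^2\,\Phi_{h^*}(d_m,\dots,d_{\ell+1})^2\prod_{j=1}^m\frac{v_j^2}{(v_j-1)!}.
\end{equation}

\medskip\noindent\emph{Step 3: summation.}
For $f\in\{h,h^*\}$, expanding the square gives
\[
\sum_{c_1,\dots,c_n\geq0}\Phi_f(c_1,\dots,c_n)^2=\iint\prod_{j=1}^nf(z_j)f(z_j')\,\Gamma(z_j-z_{j-1},\,z'_j-z'_{j-1})\,dz\,dz'\leq\kappa^n.
\]
For the inequality, integrate out $(z_n,z_n')$, then $(z_{n-1},z_{n-1}')$, and so on, applying \eqref{eq:kappa} each time. (This is the iteration behind Khas'minskii's lemma \cite{Kha59}.)

The set $A$ is determined by $m$, $\ell$, the sizes $v_j$, and the gaps $d_j$ with $j\neq\ell$. Sum \eqref{eq:split} over all values of these parameters. For a given $m$ there are $m+1$ choices of $\ell$. The gaps contribute at most $\kappa^\ell\kappa^{m-\ell}$, and each size contributes $\sum_{v\geq2}v^2/(v-1)!=5e-1<13$.
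\end{proof}

\section{Proof of Proposition~\ref{prop:kappa}}\label{sec:kappa}

We first show that $\Gamma$ is concentrated near the diagonal when the half-line is cut at the perfect squares.

\begin{lemma}\label{lem:Gamma}
If $n,n'\geq1$ are integers with $\sqrt u\in[n-1,n)$ and $\sqrt{u'}\in[n'-1,n')$, then
\[
\Gamma(u,u')\lesssim\frac{e^{-|n-n'|}}{\sqrt{nn'}}.
\]
\end{lemma}

\begin{proof}
Put $z=\sqrt{uu'}$ and $D=|n-n'|$. From the definition of $g_d$,
\[
g_d(u)g_d(u')=e^{-(\sqrt u-\sqrt{u'})^2}g_d(z)^2.
\]
The Poisson probabilities $g_d(z)$ sum to $1$ and are largest at $d=\lfloor z\rfloor$. So \eqref{eq:gmax} gives
\[
\Gamma(u,u')\leq e^{-(\sqrt u-\sqrt{u'})^2}(\lfloor z\rfloor+1)^{-1/2}.
\]
Here $(\sqrt u-\sqrt{u'})^2\geq2|\sqrt u-\sqrt{u'}|-1\geq2D-3$. Also
\[
\lfloor z\rfloor+1\geq(n-1)(n'-1)+1\geq\frac{nn'}{4(1+D)},
\]
as one checks separately for $\min(n,n')=1$ and $\min(n,n')\geq2$. Since $e^{-2D}\sqrt{1+D}\leq e^{-D}$, the result follows.
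\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Outside a finite set, $h^*$ is the function $h$ associated with $(p_{k-1},\dots,p_0)$, and this vector has the same constants as $\bp$. So it is enough to treat $f=h$ in \eqref{eq:kappa}. Let $b_n(a)$ be the integral of $h$ over $I_n(a)=[a+(n-1)^2,a+n^2)$. By Lemma~\ref{lem:Gamma} and AM--GM, the integral in \eqref{eq:kappa} is at most a constant times
\begin{equation}\label{eq:diagonal}
\sum_{n,n'\geq1}e^{-|n-n'|}\,\frac{b_n(a)}{\sqrt n}\,\frac{b_{n'}(a')}{\sqrt{n'}}\ \lesssim\ \sup_{a\geq0}\sum_{n\geq1}\frac{b_n(a)^2}{n}.
\end{equation}

Fix $a\geq0$ and $1\leq r\leq\sqrt N$, and consider the indices $r\leq n<2r$. The intervals $I_n(a)$ are disjoint and have lengths in $[r,4r)$. So each meets $O(1)$ cells of $\cL_r$, and each cell of $\cL_r$ meets at most two of them. They all lie in $[a,a+4r^2)$, which meets $O(1)$ cells of $\cL_{r^2}$. Hence, by Cauchy--Schwarz and then Lemma~\ref{lem:squares} with $R=r^2$ and \eqref{eq:cells},
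\begin{equation}\label{eq:scale}
\sum_{r\leq n<2r}\frac{b_n(a)^2}{n}\ \lesssim\ \max_{y\in\cL_{r^2}}\ \frac1r\sum_{x\in\cL_r,\ x\succeq y}H_x^2\ \lesssim\ \rho^{2\left(K-\tC\log(N/r^2)-\Cp\log r^2\right)}.
\end{equation}

We have $b_n(a)=0$ for $n\geq2\sqrt N$. To bound \eqref{eq:diagonal} it therefore suffices to sum \eqref{eq:scale} over $r=\sqrt N$ and the powers $r=1,2,4,\dots$ below $\sqrt N$. There are $O(\log N)$ such $r$, and for each one the right side of \eqref{eq:scale} is at most $\rho^{2t}$. If $\Cp>\tC$, the right side equals $\rho^{2t}(r^2/N)^c$ with $c=2(\Cp-\tC)\log(1/\rho)>0$, and these terms sum to $O(\rho^{2t})$.
\end{proof}

\section{Proof of the Mixing Time Lower Bound}\label{sec:LB}

Suppose first that $\tC\geq\Cp$. In this case we do not assume \eqref{eq:standing}. The longest leaf cell has length $Np_{\max}^K$, and the hypothesis of \eqref{eq:LB} implies $Np_{\max}^K/\log N\to\infty$. The number of points in this cell is binomial with mean $Np_{\max}^K$, so it is at least $L=\lceil\log N\rceil$ with probability $1-o(1)$. On that event $\pi^G$ increases along $L$ consecutive positions. A uniform permutation does so with probability at most $N/L!=o(1)$. This proves \eqref{eq:LB} when $\tC\geq\Cp$.

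From now on let $\Cp>\tC$, so that the hypothesis of \eqref{eq:LB} reads
\[
t:=\Cp\log N-K\to\infty.
\]
Since $d_N(K)$ is non-increasing in $K$, we may replace $K$ by $\max(K,\lceil\tC\log N\rceil)$. Then \eqref{eq:standing} holds, and still $t\to\infty$.

\subsection{Edges Create Ascents}

For $\sigma\in\Sym_N$, let $\xi_i(\sigma)\in\{-1,1\}$ be the sign of $\sigma(i+1)-\sigma(i)$.

\begin{lemma}\label{lem:ascents}
Fix $A\subseteq[N-1]$ and let $\pi$ be uniform. For any interval $I\subseteq[N-1]$ and any real numbers $\alpha_i$,
\[
\E\sum_{i\in I}\xi_i(\pi^A)\geq\frac{|A\cap I|}{3}-2,\qquad\quad \Var\Big(\sum_i\alpha_i\,\xi_i(\pi^A)\Big)\leq3\sum_i\alpha_i^2.
\]
\end{lemma}

\begin{proof}
If $i\in A$, then $\xi_i=1$. If $i\notin A$, then $i$ separates two components, of sizes $v$ and $v'$ say. In this case $\xi_i=1$ exactly when all values of $\pi$ on the first component are below all values on the second. Thus
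\begin{equation}\label{eq:nonedge}
\E\,\xi_i=2\binom{v+v'}{v}^{-1}-1\geq-\frac{(v-1)+(v'-1)}{3}.
\end{equation}
The inequality is trivial for $v+v'\geq5$. For $(v,v')=(1,1),(1,2),(1,3),(2,2)$ the expectation is $0,-\frac13,-\frac12,-\frac23$ respectively, which covers the other cases.

Use $\xi_i\geq-1$ for the first and last elements of $I\setminus A$, and \eqref{eq:nonedge} for the others. The components adjacent to those others have all their edges in $I$, and each is used at most twice. So the expected sum is at least $|A\cap I|-\frac23|A\cap I|-2$.

For the variance, realize $\pi$ as the ranks of $N$ independent uniform variables. For $i\notin A$, the sign $\xi_i$ depends only on the variables in the two adjacent components. Hence $\xi_i$ and $\xi_j$ are independent for $i\neq j$, unless $i$ and $j$ are successive elements of $[N-1]\setminus A$. All covariances lie in $[-1,1]$, and $2|\alpha_i\alpha_j|\leq\alpha_i^2+\alpha_j^2$ gives the bound.
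\end{proof}

\subsection{A Weighted Count of Ascents}

Let $r=\sqrt{tN}$, which lies in $[\sqrt N,N]$ for large $N$. Below, $x$ ranges over $\cL_r$. Put $\cE=\sum_xH_x^2$. Lemma~\ref{lem:squares}, with $R=N$ and $y$ the empty string, gives
\begin{equation}\label{eq:signal}
\cE/r\asymp t^{(3-\theta)/2}\rho^{-2t}\to\infty,\qquad\text{so}\qquad\sqrt{r\cE}=o(\cE).
\end{equation}
Let $I_x$ be the set of $i\in[N-1]$ within distance $r$ of $J_x$. Our test statistic is
\[
T(\sigma)=\sum_xH_x\sum_{i\in I_x}\xi_i(\sigma).
\]
We will see that the edges of $G$ shift $T$ by order $\cE$, while all errors are $O(\sqrt{r\cE})$.

\begin{lemma}\label{lem:edges}
With probability $1-o(1)$, we have $\sum_xH_x\,|G\cap I_x|\geq\cE/13$.
\end{lemma}

\begin{proof}
Let $n_s$ be the number of points in the leaf cell $J_s$. Let $Y_x$ count the leaves $s\succeq x$ with $n_s\geq2$, and let $Y=\sum_xH_xY_x$. Since $|J_s|\leq1$,
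\[
\P[n_s\geq2]\geq\binom N2\frac{|J_s|^2}{N^2}\Big(1-\frac1N\Big)^{N-2}\geq\frac{|J_s|^2}{12}.
\]
By \eqref{eq:H}, this gives $\E Y_x\geq H_x/12$, and hence $\E Y\geq\cE/12$. We also have $\E Y_x\leq\sum_{s\succeq x}\E n_s=|J_x|\leq r$.

For distinct leaves $s,s'$, the conditional law of $n_s$ given $n_{s'}$ is binomial with $N-n_{s'}$ trials and a fixed success probability. It is stochastically decreasing in $n_{s'}$, so the events $\{n_s\geq2\}$ and $\{n_{s'}\geq2\}$ are non-positively correlated. Therefore
\[
\Var Y\leq\sum_xH_x^2\,\E Y_x\leq r\cE.
\]
By Chebyshev's inequality and \eqref{eq:signal}, $Y\geq\cE/13$ with probability $1-o(1)$.

It remains to locate the edges. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW56,Mas90} states that the empirical distribution function $F_N$ of $N$ independent uniform points in $[0,1]$ satisfies
\begin{equation}\label{eq:DKW}
\P\Big[\sup_{u\in[0,1]}|F_N(u)-u|>\lambda\Big]\leq2e^{-2N\lambda^2}\qquad\text{for all }\lambda>0.
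\end{equation}
Taking $\lambda=r/N$ shows that $\max_i|a_i-i|\leq r$ with probability at least $1-2e^{-2t}=1-o(1)$. Each leaf counted by $Y_x$ produces its own edge $i\in G$ with $a_i\in J_x$, and on this event $i\in I_x$. So $|G\cap I_x|\geq Y_x$ for all $x$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:LB} when $\Cp>\tC$]
Write $T=\sum_i\alpha_i\xi_i$ with $\alpha_i=\sum_{x:\,i\in I_x}H_x$. Each $i$ lies in $O(1)$ of the sets $I_x$, and $|I_x|\lesssim r$. Also $|\cL_r|\lesssim N/r\leq r$. Thus Cauchy--Schwarz gives
\[
\sum_i\alpha_i^2\lesssim r\cE,\qquad\quad\sum_xH_x\lesssim\sqrt{r\cE}.
\]
By Lemma~\ref{lem:ascents} with $A=G$,
\[
\E[T(\pi^G)\mid G]\geq\frac13\sum_xH_x\,|G\cap I_x|-O(\sqrt{r\cE}),\qquad\quad\Var(T(\pi^G)\mid G)\lesssim r\cE.
\]
Lemma~\ref{lem:edges}, Chebyshev's inequality and \eqref{eq:signal} now show that $\P[T(\pi^G)\geq\cE/50]\to1$.

On the other hand $\E T(\pi)=0$, and Lemma~\ref{lem:ascents} with $A=\emptyset$ gives $\Var T(\pi)\lesssim r\cE$. Hence $\P[T(\pi)\geq\cE/50]\to0$, and so $d_N(K)\to1$. This completes the proof of Theorem~\ref{thm:window}, and with it Theorem~\ref{thm:main}.
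\end{proof}

\end{document}
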